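# When is Hotelling's test valid in high dimension? A characterization without symmetry or independent coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for Hotelling's $T^2$ to have its classical $F$ distribution asymptotically, in all dimensions from bounded to proportional to the sample size $n$. The law may be asymmetric, have arbitrarily dependent coordinates, and vary with $n$. We assume only finite second moments and a standard lower bound on the sample second-moment matrix. We also obtain the limit law when the approximation fails, and a sharp sufficient condition of thin-shell type. In particular, the test is valid for every centered log-concave law when $\limsup p/n<1$, while under bounded kurtosis alone its exact range of universal validity is $p=o(n^{2/3})$. The main tool is an exact formula for the moment generating function of the self-normalized form of the statistic.

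## 1. Introduction

Let $X_1,\dots,X_n$ be independent copies of $X\in\mathbb R^p$, where $1\le p<n$. Both $p$ and the law of $X$ may depend on $n$. Put $N=n-p$ and
$$S=\sum_iX_i,\qquad B=\sum_iX_iX_i^\top,\qquad Q=S^\top B^\dagger S,\qquad h_i=X_i^\top B^\dagger X_i,$$
where $B^\dagger$ is the Moore–Penrose inverse. The $h_i\in[0,1]$ are the leverages.

Hotelling's statistic for the hypothesis $\mathbb EX=0$ is $T^2=(n-1)Q/(n-Q)$. We call the test **calibrated** if
$$\sup_t\Big|\mathbb P\Big(\frac Np\,\frac Q{n-Q}\le t\Big)-\mathbb P(F_{p,N}\le t)\Big|\longrightarrow0 .$$
For centered Gaussian data this distance is zero. The problem is to determine all the laws for which it tends to zero.

### Previous results

- **Fixed law and fixed dimension.** Calibration is equivalent to zero mean together with membership in the generalized domain of attraction of the normal law. Necessity is due to Giné, Götze and Mason [GGM] for $p=1$, to Giné and Götze [GG] for symmetric laws, and to Wang and Zhou [WZ] in general. Rates in fixed dimension are in [LSSX].
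- **I.i.d. coordinates, $p/n\to\gamma\in(0,1)$.** Pan and Zhou [PZ] proved the central limit theorem under a fourth moment. Li, Pan and Zhou [LPZ] weakened this to $x^{5/2}\mathbb P(|\xi|>x)\to0$ and showed that $5/2$ is sharp.
- **Symmetric data.** Here $Q$ is conditionally a quadratic form in independent signs. For symmetric i.i.d. coordinates, [LPZ] characterize calibration by asymptotic equality of the leverages. A similar condition appears for regression $F$-tests [An].

For general laws in growing dimension, the results we know replace the sample covariance by the population covariance and require $p$ to be much smaller than $n$; see for example [HMV]. Without symmetry or independent coordinates, we know of no characterization for $p\to\infty$ and no limit theorem for $p\asymp n$.

### New results

The statistics above are invariant under invertible linear maps. We assume that $\mathbb EXX^\top$ is finite and invertible, and normalize
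$$\mathbb EXX^\top=I .$$
Our standing hypothesis is that, for a fixed $\kappa>0$ and all large $n$,
$$\mathbb P(B\ge\kappa nI)\ge1-e^{-\kappa n}.\tag{A}$$
When $\limsup p/n<1$, it holds for i.i.d. coordinates with a fixed law, and for laws whose one-dimensional marginals have uniformly bounded densities. When $p=o(n)$, it holds under the usual small-ball condition. See Lemma 9.

Define the bias
$$\eta=\mathbb E[Q-p;\ \det B>0].$$
Under (A), $\eta$ differs from $\mathbb EQ-p$ by an exponentially small amount. It is always nonnegative, by (3) below.

**Theorem 1.** Assume (A).

(a) Hotelling's test is calibrated if and only if
$$\eta=o(\sqrt p)\qquad\text{and}\qquad \mathbb E\sum_i(h_i-p/n)^2=o(p).$$

(b) Let $p\to\infty$ and $\hat\nu=\sum_ih_i(1-h_i)$. Then $(Q-p)/\sqrt{2\hat\nu}\Rightarrow N(0,1)$ if and only if $\eta=o(\sqrt p)$.

(c) Let $p\to\infty$, and suppose that
$$\text{the variables }\langle e,X\rangle^2,\ |e|=1,\ n\ge1,\text{ are uniformly integrable.}\tag{U}$$
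If $\eta=O(\sqrt p)$, then $(Q-p-\eta)/\sqrt{2\hat\nu}\Rightarrow N(0,1)$. If $\eta/\sqrt p\to\infty$, then $(Q-p)/\eta\to1$ in probability.

We do not assume $\mathbb EX=0$, so (c) gives both the size and the power of the test. Formula (5) and Lemma 7 express $\eta$, up to constants, as a sum of squared norms of odd moment tensors. This leads to a criterion that involves only the population. Let
$$\Gamma=\sup\{\operatorname{Var}(X^\top HX):H=H^\top,\ \|H\|_{\rm op}\le1\}.$$

**Theorem 2.** Assume (A) and $\mathbb EX=0$. Then, with $C=C(\kappa)$ and $n$ large,
$$\eta\le C\Big(\frac\Gamma n+\frac{p^2}{n^2}\Big),\qquad \mathbb E\sum_i(h_i-p/n)^2\le C\,\frac{\Gamma+1}n .$$
Hence the test is calibrated whenever $\Gamma=o(n\sqrt p)$.

This is sharp. If $p\ge n^{2/3}$ and $\limsup p/n<1$, there are centered, uniformly subgaussian laws satisfying (A) and $\Gamma=O(n\sqrt p)$ for which the size of the level-$\alpha$ test has lower limit greater than $\alpha$. If also $p/n^{2/3}\to\infty$, there are centered, uniformly subgaussian laws satisfying (A) for which the size tends to $1$.

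For $p\asymp n$, the standard condition for the Marchenko–Pastur law is $\Gamma=o(p^2)$ [BZ]. The corresponding threshold for Hotelling's test is thus $\Gamma=o(p^{3/2})$.

**Corollary 3.** Let $\mathbb EX=0$. The test is calibrated in each of the following cases, with no further assumption.

1. $X$ is log-concave and $\limsup p/n<1$.
2. $\sup_{|e|=1}\mathbb E\langle e,X\rangle^4=O(1)$ and $p=o(n^{2/3})$. This range cannot be extended to $p=O(n^{2/3})$.
3. $\limsup p/n<1$, and the coordinates are independent copies of a fixed variable $\xi$ of variance one with $x^{5/2}\{\mathbb P(\xi>x)-\mathbb P(\xi<-x)\}\to0$.

Case 3 strengthens the nonsymmetric theorem of [LPZ], since it restricts only the difference of the two tails.

Our results do not contain the infinite-variance statements of [WZ, LPZ], and (A) excludes $p/n\to1$.

**Conventions.** Constants $c,C>0$ depend only on the constants in the hypotheses, and $n$ is large. Matrices carry the operator norm and tensors the Euclidean norm. $\mathbb E_X$ integrates a fresh copy of $X$ with everything else fixed, and $B_{(i)}=B-X_iX_i^\top$. We often use Bessel's inequality: for a random element $\zeta$ of a Hilbert space,
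$$\|\mathbb E[X\otimes\zeta]\|^2\le\mathbb E\|\zeta\|^2.\tag{1}$$

## 2. An exact formula

This section does not use (A). For $\theta=(u,v)\in\mathbb R^p\times\mathbb R^p$ and $s\in\mathbb R$, put
$$w_{s,\theta}(x)=\exp\big\{-\tfrac12(\langle u,x\rangle-s)^2-\tfrac12\langle v,x\rangle^2\big\},$$
$$Z(s,\theta)=\mathbb E_Xw_{s,\theta}(X),\quad m(s,\theta)=\mathbb E_X[Xw_{s,\theta}(X)],\quad \Sigma(s,\theta)=\mathbb E_X[XX^\top w_{s,\theta}(X)].$$
We omit $s$ when it is zero. Note that $0<Z\le1$, $|m|\le1$ and $0<\Sigma\le I$.

Let $\gamma_B=N(0,B^{-1})\otimes N(0,B^{-1})$. Given the sample, draw $\theta$ from $\gamma_B$, and set $\theta=0$ if $B$ is singular. The event $\mathcal I=\{\det B>0\}$ agrees almost surely with $\{\theta\ne0\}$.

**Theorem 4.** For every $\theta=(u,v)$ there is a $C^1$ curve $(u_s)_{s\ge0}$ with
$$u_0=u,\qquad \dot u_s=\Sigma_s^{-1}m_s,$$
where $Z_s,m_s,\Sigma_s$ denote the values at $(s,(u_s,v))$. Put
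$$\delta_s=N\,\frac{m_s^\top\Sigma_s^{-1}m_s}{Z_s}\in[0,N],\qquad \Delta_s=\int_0^sr\,\delta_r\,dr .$$
Then, for all $s\ge0$,
$$\mathbb E\big[e^{s^2(Q-p)/2};\mathcal I\big]=\mathbb E\big[e^{\Delta_s};\mathcal I\big].\tag{2}$$
In particular,
$$\eta=\mathbb E[\delta_0;\mathcal I].\tag{3}$$
Moreover, for measurable $f\ge0$, almost surely on $\mathcal I$,
$$\mathbb E\Big[\sum_i(1-h_i)f(X_i,\theta)\,\Big|\,\theta\Big]=\frac N{Z(\theta)}\,\mathbb E_X[w_\theta(X)f(X,\theta)].\tag{4}$$

Given $\theta$, the sample has a volume-rescaled sampling distribution in the sense of Dereziński, Warmuth and Hsu [DWH]. The determinant identities below are standard in that setting. The additional step is a change of variables that absorbs the determinant, in the spirit of the Nicolai map of supersymmetric field theory.

*Proof.* On $\mathcal I$, a Gaussian integral gives
$$e^{-s^2(n-Q)/2}=(2\pi)^{-p}\int\det B\,\prod_iw_{s,\theta}(X_i)\,d\theta .$$
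By Cauchy–Binet, $\det B$ is the sum of the squared $p\times p$ minors of the data matrix. Expanding both determinants gives
$$\mathbb E\Big[\det(X_1,\dots,X_p)^2\prod_{i\le p}w_{s,\theta}(X_i)\Big]=p!\det\Sigma(s,\theta).$$
Therefore
$$\mathbb E\big[e^{-s^2(n-Q)/2};\mathcal I\big]=K_n\int Z(s,\theta)^N\det\Sigma(s,\theta)\,d\theta,\qquad K_n=\frac{n!}{N!\,(2\pi)^p}.$$
The same computation at $s=0$ shows that, on $\mathcal I$, $\theta$ has density $K_nZ(\theta)^N\det\Sigma(\theta)$. Repeating it with $(1-h_i)\det B=\det B_{(i)}$ gives (4).

Fix $v$. Let $\varrho$ be an even function with $\varrho''(t)=e^{-t^2/2}$; it is Lipschitz. The function
$$J_s(u)=\mathbb E_X\big[\varrho(\langle u,X\rangle-s)\,e^{-\langle v,X\rangle^2/2}\big]$$
has Hessian $\Sigma(s,\theta)>0$. Thus $\nabla J_s$ is a $C^1$ diffeomorphism onto an open set. A point $y$ lies in this set exactly when $J_s(u)-\langle y,u\rangle\to\infty$ as $|u|\to\infty$. Since $J_s-J_0$ is bounded, the set does not depend on $s$.

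We may therefore define $u_s$ by $\nabla J_s(u_s)=\nabla J_0(u)$. Implicit differentiation gives $\Sigma_s\dot u_s=m_s$. The map $u\mapsto u_s$ is a diffeomorphism of $\mathbb R^p$ with Jacobian $\det\Sigma_0/\det\Sigma_s$. Changing variables,
$$\mathbb E\big[e^{-s^2(n-Q)/2};\mathcal I\big]=\mathbb E\big[(Z_s/Z_0)^N;\mathcal I\big].$$
Write $w=w_{s,(u_s,v)}(X)$. Since $\mathbb E_X[X(\langle\dot u_s,X\rangle-1)w]=0$,
$$\dot Z_s=-\mathbb E_X\big[(\langle u_s,X\rangle-s)(\langle\dot u_s,X\rangle-1)w\big]=s\,(m_s^\top\Sigma_s^{-1}m_s-Z_s).$$
Hence $(Z_s/Z_0)^N=\exp(\Delta_s-Ns^2/2)$, which proves (2). The bound $\delta_s\le N$ follows from Cauchy–Schwarz. Differentiating (2) in $s^2$ at zero gives (3). ∎

## 3. The auxiliary variable $\theta$

Assume (A) throughout Sections 3 and 4. Call a matrix *regular* if it is at least $\frac12\kappa nI$.

**Lemma 5.** We have $N\ge cn$, and all the $B_{(i)}$ are regular with probability at least $1-Ce^{-cn}$. Moreover, there is $c_0>0$ such that, for
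$$\mathcal G=\big\{\theta:\ \mathbb E_X[w_\theta(X)\min(\langle e,X\rangle^2,1)]\ge c_0\text{ for all }|e|=1\big\},$$
the event $\Omega=\{B\ge\kappa nI,\ \theta\in\mathcal G\}$ satisfies $\mathbb P(\Omega^c)\le Ce^{-cn}$.

*Proof.* Let $k=\lfloor\varepsilon n\rfloor$, with $\varepsilon\le\kappa/4$ so small that $\binom nk\le e^{\kappa n/2}$. Suppose that $\sum_{i>k}X_iX_i^\top$ is not regular, and let $e$ be a unit eigenvector for its least eigenvalue. With conditional probability at least $1/2$ we have $\sum_{i\le k}\langle e,X_i\rangle^2\le2k$, and then $e^\top Be<\kappa n$.

By (A) and a union bound, with probability at least $1-2e^{-\kappa n/2}$ the matrix $B$ stays regular after any $k$ observations are deleted. This proves the first two claims. On this event, for every unit $e$, at least $k$ indices satisfy $\langle e,X_i\rangle^2\ge\kappa/2$.

Next, $\mathbb P(|X|^2>4n/\varepsilon)\le\varepsilon/4$. By Hoeffding's inequality, outside an exponentially unlikely event at most $k/2$ observations are that large. For all the others,
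$$1-h_i=(1+X_i^\top B_{(i)}^{-1}X_i)^{-1}\ge c.$$
So there is an event $\mathcal E$ with $\mathbb P(\mathcal E^c)\le Ce^{-cn}$ on which
$$\sum_i(1-h_i)\min(\langle e,X_i\rangle^2,1)\ge cn\quad\text{for all }|e|=1.$$
Apply (4) for a countable dense set of $e$, and then use continuity. Almost surely on $\mathcal I$, for all unit $e$,
$$\mathbb E_X[w_\theta(X)\min(\langle e,X\rangle^2,1)]\ge c\,Z(\theta)\,\mathbb P(\mathcal E\mid\theta).$$
By Markov's inequality, $\mathbb P(\mathcal E\mid\theta)\ge1/2$ outside probability $Ce^{-cn}$. By Jensen's inequality, $Z(\theta)\ge e^{-|\theta|^2/2}$. Finally, given $B\ge\kappa nI$, the variable $\kappa n|\theta|^2$ is stochastically dominated by $\chi^2_{2p}$. Hence $|\theta|\le C$ outside probability $Ce^{-cn}$. ∎

For a fixed matrix $B>0$ and $x\in\mathbb R^p$, write
$$a=x^\top B^{-1}x,\qquad y=B^{-1/2}x/\sqrt{1+a},$$
and use primes for a second point $x'$. A Gaussian integral gives
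$$\int w_\theta(x)w_\theta(x')\,d\gamma_B=\frac1{(1+a)(1+a')-(x^\top B^{-1}x')^2}=\sum_{k\ge0}\frac{\langle y,y'\rangle^{2k}}{(1+a)(1+a')}.$$
This is the geometric expansion behind the positive kernel of [WZ]; see also [LPZ]. For bounded $\chi=\chi(X)$ it yields
$$\int\big|\mathbb E_X[\chi Xw_\theta(X)]\big|^2d\gamma_B=\sum_{k\ge0}\|T_k\|^2,\qquad T_k=\mathbb E_X\Big[\chi\,\frac{X\otimes y^{\otimes2k}}{1+a}\Big].\tag{5}$$

The next lemma shows that $\theta$ has dimension-free concentration, even though $X$ has only two moments.

**Lemma 6.** If $f:\mathbb R^{2p}\to[0,1]$ is $1$-Lipschitz, then
$$\mathbb P\big(\sqrt n\,|f(\theta)-\mathbb Ef(\theta)|>r\big)\le Ce^{-cr}\qquad(r\ge0).$$

*Proof.* Let $F(B)=\sqrt n\int f\,d\gamma_B$, with $F(B)=\sqrt nf(0)$ for singular $B$. Fix a regular matrix $B$ and put $\phi(x)=F(B+xx^\top)-F(B)$. We claim that
$$|\phi|\le C,\qquad \mathbb E_X\phi(X)^2\le C/n.\tag{6}$$
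The matrix $B^{-1}-(B+xx^\top)^{-1}$ is positive semidefinite, has rank at most one, and has norm at most $C/n$. Coupling the two Gaussian measures gives the first bound.

For the second, $\gamma_{B+xx^\top}$ has density $\ell_x=(1+a)w_\theta(x)$ with respect to $\gamma_B$. By the expansion above, (1), and $y=\sqrt{1-|y|^2}\,B^{-1/2}X$,
$$\begin{aligned}\big\|\mathbb E_X[\phi\,(\ell_X-1)]\big\|^2_{L^2(\gamma_B)}&=\sum_{k\ge1}\big\|\mathbb E_X[\phi\,y^{\otimes2k}]\big\|^2\\&\le\|B^{-1}\|\sum_{k\ge1}\mathbb E_X\big[\phi^2(1-|y|^2)|y|^{4k-2}\big]\le\frac Cn\,\mathbb E_X\phi^2 .\end{aligned}$$
On the other hand,
$$\mathbb E_X\phi^2=\int(\sqrt nf-F(B))\,\mathbb E_X[\phi\,(\ell_X-1)]\,d\gamma_B,$$
and $\operatorname{Var}_{\gamma_B}(\sqrt nf)\le C$ by the Gaussian Poincaré inequality. Cauchy–Schwarz proves (6).

Return to the random matrix $B$. Let $d_i$ be the martingale differences of $F(B)$ for $\mathcal F_i=\sigma(X_1,\dots,X_i)$. They are unchanged if $F(B_{(i)})$ is subtracted from $F(B)$ when computing $d_i$. Put
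$$q_i=\mathbb P(B_{(i)}\text{ not regular}\mid\mathcal F_{i-1})=\mathbb P(B_{(i)}\text{ not regular}\mid\mathcal F_i).$$
By (6),
$$|d_i|\le C+2\sqrt n\,q_i,\qquad \mathbb E[d_i^2\mid\mathcal F_{i-1}]\le C/n+nq_i .$$
The martingale $\sum_id_i1\{q_i\le n^{-2}\}$ thus has bounded increments and bounded total conditional variance. Freedman's inequality [Fr] bounds its tails by $Ce^{-cr}$. By Lemma 5 and Markov's inequality, it equals $F(B)-\mathbb EF(B)$ outside probability $Ce^{-cn}$.

Gaussian concentration controls $\sqrt nf(\theta)-F(B)$ when $B$ is regular. The exceptional probability $Ce^{-cn}$ is absorbed, because only $r\le\sqrt n$ matters. ∎

From now on put
$$M=\sqrt n\,|m(\theta)|,\qquad U=\sqrt n\,|u|,\qquad \tau=\sqrt p+\eta .$$

**Lemma 7.** We have
$$c\,\mathbb EM^2-Ce^{-cn}\le\eta\le C\,\mathbb EM^2+Ce^{-cn}.$$
Also $\sqrt n\,|\mathbb EX|\le\mathbb EM+C\sqrt p$, and
$$\mathbb E[e^{cM^2/\tau};\Omega]+\mathbb E[e^{cU^2/p};\Omega]\le C.$$

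*Proof.* We always have $cM^2\le N|m(\theta)|^2\le\delta_0\le n$. On $\mathcal G$ we have $\Sigma\ge c_0I$ and $Z\ge c_0$, so $\delta_0\le CM^2$. The first claim follows from (3).

By (1), the map $\theta\mapsto m(\theta)$ is $1$-Lipschitz, and $m(0)=\mathbb EX$. Thus $\sqrt n|\mathbb EX|\le M+\sqrt n\min(|\theta|,1)$. Taking expectations gives the second claim. Consequently
$$M\le\mathbb EM+C\sqrt p+\sqrt n\,|\theta|.$$
For $r\ge C'\sqrt p$, the $\chi^2$ tail bound now gives $\mathbb P(M>\mathbb EM+r;\Omega)\le e^{-cr^2}$. For $r\le C'\sqrt p$, Lemma 6 bounds this probability by $Ce^{-cr}\le Ce^{-c'r^2/\sqrt p}$. Since $(\mathbb EM)^2\le C\tau$, the bound for $M$ follows. The bound for $U$ follows from the $\chi^2$ domination. ∎

## 4. Proof of Theorem 1

We first expand the exponent in (2). Let $V=N\,u^\top\Sigma_0u/Z_0$.

**Lemma 8.** There is $s_0>0$ such that for $\theta\in\mathcal G$ and $0\le s\le s_0$, with $L=M+sU$, we have $|u_s-u|\le Cs$, $\delta_s\le CL^2$, and
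$$|\delta_s-\delta_0-s^2V|\le C\big(sL^2+sn|\langle u,m_0\rangle|+\|\Sigma_s-\Sigma_0\|M^2\big).\tag{7}$$

*Proof.* Let $d_s=|u_s-u|$ and $w_s=w_{s,(u_s,v)}(X)$. Then $\mathbb E_X|w_s-w_0|\le d_s+s$. As long as $d_s+s\le c_0/2$, the definition of $\mathcal G$ gives $\Sigma_s\ge\frac12c_0I$ and $Z_s\ge c_0/2$, and hence $|\dot u_s|\le2/c_0$. These bounds therefore persist on a fixed interval $[0,s_0]\subset[0,1]$. On it, $d_s+|Z_s-Z_0|\le Cs$.

Put
$$\rho_s=m_s-s\Sigma_su_s=\mathbb E_X[X(1-s\langle u_s,X\rangle)w_s].$$
From $|(1-x)e^x-1|\le x^2e^{|x|}$ we get, for real $t,t'$,
$$\big|(1-st')e^{-(t'-s)^2/2}-e^{-s^2/2}e^{-t^2/2}\big|\le Cs^2|t'|+|t'-t|.$$
By (1), $|\rho_s-e^{-s^2/2}m_0|\le C(s^2|u|+d_s)$. Since $\dot u_s=su_s+\Sigma_s^{-1}\rho_s$, we obtain $|\dot u_s|\le C(|m_0|+s|u|+d_s)$. Gronwall's inequality gives
$$\sqrt n\,d_s+\sqrt n\,|\rho_s-m_0|\le CsL.\tag{8}$$

Now expand
$$\delta_s=\frac N{Z_s}\Big(s^2u_s^\top\Sigma_su_s+2s\langle u_s,\rho_s\rangle+\rho_s^\top\Sigma_s^{-1}\rho_s\Big).$$
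The inequality $|t'e^{-(t'-s)^2/4}-te^{-t^2/4}|\le C(|t'-t|+s|t|)$ gives
$$|\Sigma_s^{1/2}u_s|=|\Sigma_0^{1/2}u|+O(d_s+s|u|).$$
So the first term is $s^2V+O(sL^2)$. By (8), the second is $O(sn|\langle u,m_0\rangle|+sL^2)$, and the third is $\delta_0+O(sL^2+\|\Sigma_s-\Sigma_0\|M^2)$. This proves (7).

The bound $\delta_s\le CL^2$ follows, because $\delta_0\le CM^2$, $V\le CU^2$ and $n|\langle u,m_0\rangle|\le UM$. ∎

### Step 1: an exponential bound, and necessity of small bias

Take $s^2=2\lambda/\tau$, where $0<\lambda\le\lambda_0$ and $\lambda_0$ is a small constant. On $\Omega$, Lemma 8 gives
$$\Delta_s\le C\lambda(M^2/\tau+U^2/p).$$
Everywhere, $\Delta_s\le\lambda n$ and $\lambda(Q-p)/\tau\le\lambda n$. By Lemmas 5 and 7 and formula (2), we can choose $\lambda_0$ so that
$$\mathbb Ee^{2\Delta_s}\le C,\qquad \mathbb Ee^{\lambda(Q-p)/\tau}=\mathbb Ee^{\Delta_s}+o(1)\le C.\tag{9}$$

Suppose that $(Q-p)/\sqrt p$ converges in law to a variable $Y$ of mean zero. Pass to a subsequence along which $\sqrt p/\tau\to t\in[0,1]$. Then $(Q-p)/\tau\Rightarrow tY$, and the means of these variables tend to $1-t$. Their positive parts are uniformly integrable by (9). Fatou's lemma for the negative parts gives $1-t\le t\,\mathbb EY=0$. We have proved:
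$$\text{if }(Q-p)/\sqrt p\text{ has a centered limit law, then }\eta=o(\sqrt p).\tag{10}$$

### Step 2: the variance

Let $\nu=\mathbb E\hat\nu$. We claim that
$$cp\le\nu\le p,\qquad \hat\nu=\nu+O_P(\sqrt p),\qquad V=\nu+O_P(\sqrt p).\tag{11}$$

When $B_{(1)}$ is regular, $h_1/(1-h_1)=X_1^\top B_{(1)}^{-1}X_1$ has conditional mean at most $2p/(\kappa n)$. So $n\mathbb P(h_1>1-\varepsilon)\le p/4$ for a small constant $\varepsilon$. Since $\sum_ih_i=\operatorname{rank}B$, this gives $\nu\ge\varepsilon p/2$.

Deleting $X_i$ can only increase the other leverages, and their total increase is at most $h_i$. It therefore changes $\hat\nu$ by at most $2h_i$. The Efron–Stein inequality gives $\operatorname{Var}\hat\nu\le4p$.

By (4), $V$ is the conditional expectation of $\sum_i(1-h_i)\langle u,X_i\rangle^2$ given $\theta$. Given a nonsingular sample, the vector $(\langle u,X_i\rangle)_i$ is centered Gaussian. Its covariance is a projection of rank $p$ with diagonal $(h_i)$. The sum thus has conditional mean $\hat\nu$ and conditional variance at most $2p$. Jensen's inequality gives $\mathbb E[(V-\nu)^2;\mathcal I]\le6p$, and (11) follows.

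### Step 3: the case $p\to\infty$

Assume that either $\eta=o(\sqrt p)$ or (U) holds. Fix $\lambda\in(0,\lambda_0]$ and let $s^2=2\lambda/\tau\to0$. We show that
$$\Delta_s=\lambda\eta/\tau+\lambda^2\nu/\tau^2+o_P(1).\tag{12}$$

First we check that the three errors in (7) are $o_P(\tau)$, uniformly on $[0,s]$.

- Lemma 7 gives $L^2=O_P(\tau)$, which handles the first error.
- The function $\langle u,m(\theta)\rangle$ is odd in $\theta$, and its gradient has norm at most $|m(\theta)|+|u|$. The Gaussian Poincaré inequality, applied given $B\ge\kappa nI$, yields $n\langle u,m_0\rangle=O_P(\sqrt{p+\eta})=O_P(\tau)$. This handles the second.
- If $\eta=o(\sqrt p)$, then $M^2=o_P(\tau)$, which handles the third. Under (U), we use instead that for every $K$,
$$\|\Sigma(r,\theta')-\Sigma(0,\theta)\|\le K^2(|r|+|\theta-\theta'|)+\sup_{|e|=1}\mathbb E[\langle e,X\rangle^2;|\langle e,X\rangle|>K].\tag{13}$$
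This gives $\sup_{r\le s}\|\Sigma_r-\Sigma_0\|\to0$, uniformly on $\mathcal G$.

Integrating (7), we get $\Delta_s=\lambda\delta_0/\tau+\lambda^2V/\tau^2+o_P(1)$. In view of (11), it remains to prove $\delta_0=\eta+o_P(\tau)$. If $\eta=o(\sqrt p)$, this is immediate from (3).

Assume (U) and fix $K$. Let $\theta,\theta'\in\mathcal G$ satisfy $M\le K\sqrt\tau$ and $|\theta-\theta'|=O(n^{-1/2})$. By (13) and the Lipschitz property of $m$ and $Z$, we have $\delta_0(\theta)-\delta_0(\theta')=o(\tau)$ uniformly. Lemma 6, applied to truncated distance functions, shows that any two sets of $\theta$-probability at least $\varepsilon$ lie within distance $C_\varepsilon n^{-1/2}$ of each other. It follows that $\delta_0/\tau$ minus its median tends to zero in probability. The variables $\delta_0/\tau$ are uniformly integrable by Lemmas 5 and 7. So the median can be replaced by the mean, which is $\eta/\tau+o(1)$. This proves (12).

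Pass to a subsequence along which $\eta/\tau\to\beta_1$ and $\nu/\tau^2\to\beta_2$. By (9) and (12),
$$\mathbb Ee^{\lambda(Q-p)/\tau}\to e^{\beta_1\lambda+\beta_2\lambda^2}\qquad(0<\lambda<\lambda_0).$$
If moment generating functions converge on an open interval to a moment generating function, then the laws converge weakly [MRS]. Hence $(Q-p)/\tau\Rightarrow N(\beta_1,2\beta_2)$. With (11), this proves (c) and the sufficiency in (b). The necessity in (b) follows from (10) and (11), along subsequences on which $\nu/p$ converges.

For centered Gaussian data, $Q/n$ has the $\mathrm{Beta}(p/2,N/2)$ law. Thus calibration is equivalent to
$$(Q-p)/\sqrt{2pN/n}\Rightarrow N(0,1).$$
By (10), this forces $\eta=o(\sqrt p)$. Given $\eta=o(\sqrt p)$, part (b) and (11) show that it holds exactly when $\nu=pN/n+o(p)$. On $\mathcal I$,
$$\hat\nu=pN/n-\sum_i(h_i-p/n)^2 .$$
This proves (a) when $p\to\infty$.

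### Step 4: fixed $p$

By passing to subsequences, it remains to prove (a) for constant $p$. Calibration then means $Q\Rightarrow\chi_p^2$, and by (10) it implies $\eta\to0$. So assume $\eta\to0$. Let $Q^\pm$ be the statistic of the sample $(\varepsilon_iX_i)$, where the $\varepsilon_i$ are independent signs. We show that $Q$ and $Q^\pm$ have the same subsequential limits.

By Lemma 7, there are deterministic matrices $B^*$ with $\kappa nI\le B^*\le4pnI$ and $n\int|m|^2d\gamma_{B^*}\to0$. Define $y$ relative to $B^*$, and put $z=(B^*)^{-1/2}X$. Formula (5) gives
$$n\,\mathbb E\big[\sqrt{1-|y|^2}\,P(y)\big]\to0\quad\text{for every odd polynomial }P.$$

Fix $t\in\mathbb R^p$ and a matrix $H>0$, and write
$$\sin\langle t,z\rangle\,e^{-z^\top Hz}=\sqrt{1-|y|^2}\,\psi(y).$$
The function $\psi$ is odd, smooth near $0$, and continuous on the closed unit ball. Apply the Weierstrass theorem to $(\psi(y)-\langle\nabla\psi(0),y\rangle)/|y|^2$. For every $\varepsilon>0$ this gives an odd polynomial $P$ with $|\psi-P|\le\varepsilon|y|^2$. Since $n\mathbb E|y|^2\le p/\kappa$, we conclude that
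$$n\,\mathbb E[\sin\langle t,z\rangle\,e^{-z^\top Hz}]\to0 .$$

So the Fourier–Laplace transforms of $(\sum z_i,\sum z_iz_i^\top)$ and $(\sum\varepsilon_iz_i,\sum z_iz_i^\top)$ differ by $o(1)$. Both pairs are tight, because $n|\mathbb EX|^2$ is bounded by Lemma 7. They therefore have the same subsequential limits. The second component of each limit is invertible by (A), so the same conclusion holds for $Q$ and $Q^\pm$.

Let $D=\sum_ih_i^2$. The leverage condition now reads $\mathbb ED\to0$. If it holds, Lindeberg's theorem, applied to the signs given the sample, yields $Q^\pm\Rightarrow\chi^2_p$.

Conversely, averaging over the signs gives $\mathbb E(Q^\pm-p)^2=2(p-\mathbb ED)+o(1)$. The symmetrized law satisfies (A) and has zero bias, so (9) makes $(Q^\pm)^2$ uniformly integrable. Thus $Q^\pm\Rightarrow\chi_p^2$ forces $\mathbb ED\to0$. This completes the proof of Theorem 1. ∎

## 5. Sufficient conditions for (A)

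**Lemma 9.** Condition (A) holds in each of the following cases, where $K,\beta>0$ are fixed.

1. $p\le(1-\beta)n$, and $\mathbb P(|\langle e,X\rangle|\le t)\le Kt$ for all unit $e$ and all $t>0$.
2. $p=o(n)$, and $\mathbb P(|\langle e,X\rangle|\ge\beta)\ge\beta$ for all unit $e$.
3. $p\le(1-\beta)n$, and the coordinates are i.i.d. with a fixed nondegenerate law.

*Proof.* Case 3 is Tikhomirov's theorem [Ti]: the least singular value of such a data matrix is at least $c\sqrt n$ with probability at least $1-e^{-cn}$.

Case 2 is the small-ball argument of [KM]. The sets $\{x:|\langle e,x\rangle|\ge\beta\}$ form a class of VC dimension $O(p)$. With probability at least $1-e^{-cn}$, each of them contains at least $\beta n/2$ observations. Then $B\ge\frac12\beta^3nI$.

For case 1 we use a smoothing argument of PAC-Bayes type, as in [Ol]. Let $R\ge4/\beta$ be a large constant and $\varepsilon=e^{-R}$. Put
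$$\Psi(z)=\sum_i\min(\langle z,X_i\rangle^2/\varepsilon^2,R),\qquad \mathcal J=\int_{1/2\le|z|\le2}e^{-\Psi(z)}dz,$$
with volume normalized so that the unit ball has measure one. The hypothesis gives $\mathbb E\mathcal J\le2^p(C_K\varepsilon)^n$.

By Hoeffding's inequality, $\sum_i\min(|X_i|^2/p,R)\le\beta Rn/2$ outside probability $e^{-cn}$. Suppose this holds and that $e^\top Be\le\varepsilon^2n$ for some unit $e$. By concavity, the average of $\Psi$ over the ball of radius $\varepsilon$ about $e$ is at most $n+\beta Rn/2$. Jensen's inequality then gives $\mathcal J\ge\varepsilon^pe^{-n-\beta Rn/2}$. By Markov's inequality, this has probability at most $(C_K'e^{-\beta R/2})^n$, which is exponentially small for large $R$. ∎

## 6. Proof of Theorem 2

### The leverages

Suppose that all the $B_{(i)}$ are regular. Put $a_i=X_i^\top B_{(i)}^{-1}X_i$ and $t=\operatorname{tr}B^{-1}$. Then $h_i=a_i/(1+a_i)$ and $|\operatorname{tr}B_{(i)}^{-1}-t|\le C/n$. Since $p/n$ is the average of the $h_i$,
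$$\sum_i\Big(h_i-\frac pn\Big)^2\le\sum_i\Big(h_i-\frac t{1+t}\Big)^2\le2\sum_i\min\{1,(a_i-\operatorname{tr}B_{(i)}^{-1})^2\}+\frac Cn .$$
Write $Y_H=X^\top HX-\operatorname{tr}H$ for symmetric $H$. Lemma 5 gives
$$\mathbb E\sum_i(h_i-p/n)^2\le C\sup_{\|H\|\le1}\mathbb E\min(n,Y_H^2/n)+C/n.\tag{14}$$
This is at most $C(\Gamma+1)/n$.

### The bias

We may assume $\Gamma<\infty$. We use the little noncommutative Grothendieck inequality of Pisier and Haagerup [Pi, §8]. It states that for a bounded linear map $\Lambda$ from a $C^*$-algebra to a Hilbert space, there are states $f_1,f_2$ with
$$\|\Lambda H\|^2\le\|\Lambda\|^2\{f_1(H^*H)+f_2(HH^*)\}.$$
Apply it to $H\mapsto Y_H\in L^2$ on the complex $p\times p$ matrices, where $\|\Lambda\|^2\le2\Gamma$. Average the real part of the density matrix of $(f_1+f_2)/2$ with $I/p$. We obtain a real symmetric matrix $\rho\ge I/(2p)$ of trace one such that
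$$\mathbb EY_H^2\le8\Gamma\operatorname{tr}(\rho H^2)\quad\text{for all real symmetric }H.\tag{15}$$

Fix $B\ge\kappa nI$. By Lemma 7, it suffices to prove
$$\int|m(\theta)|^2d\gamma_B\le C(\Gamma/n^2+p^2/n^3).$$
Let $\chi=1\{|X|^2\le2n\}$, so that $\mathbb P(\chi=0)\le\Gamma/n^2$. By (1), the event $\{\chi=0\}$ contributes to $m(\theta)$ a vector of squared norm at most $\Gamma/n^2$. It remains to bound the tensors $T_k$ in (5).

**The term $k=0$.** Let $\phi_j=\chi(1+a)^{-j}$ for $j=1,2$. Since $\mathbb EX=0$, (1) gives
$$|\mathbb E_X[\phi_jX]|^2\le\operatorname{Var}\phi_j\le C\{\operatorname{Var}a+\mathbb P(\chi=0)\}\le C\Gamma/n^2.\tag{16}$$
The case $j=1$ bounds $\|T_0\|^2$.

**The term $k=1$.** We have $\|T_1\|\le\|B^{-1}\|\,\|T\|$, where $T=\mathbb E_X[\phi_2X^{\otimes3}]$ is a symmetric tensor. For symmetric $H$, its contraction with $H$ is
$$T(H)=\mathbb E_X[\phi_2Y_HX]+(\operatorname{tr}H)\,\mathbb E_X[\phi_2X].$$
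Since $(\operatorname{tr}H)^2\le2p^2\operatorname{tr}(\rho H^2)$, the bounds (1), (15) and (16) give
$$|T(H)|^2\le C\Gamma\operatorname{tr}(\rho H^2).$$
Work in an eigenbasis of $\rho$, with eigenvalues $\rho_i$. For fixed $l$, choose $H_{ij}=T_{ijl}/(\rho_i+\rho_j)$ and put $A_l=\sum_{i,j}T_{ijl}^2/(\rho_i+\rho_j)$. Then $T(H)_l=A_l$ and $\operatorname{tr}(\rho H^2)=A_l/2$. Hence $A_l\le C\Gamma$. By the symmetry of $T$,
$$C\Gamma\ge\sum_l\rho_lA_l=\frac13\sum_{i,j,l}T_{ijl}^2\Big(\frac{\rho_l}{\rho_i+\rho_j}+\frac{\rho_i}{\rho_j+\rho_l}+\frac{\rho_j}{\rho_l+\rho_i}\Big)\ge\frac12\|T\|^2 .$$
The last step is Nesbitt's inequality. Thus $\|T_1\|^2\le C\Gamma/n^2$.

**The terms $k\ge2$.** Let $X'$ be an independent copy of $X$. Then
$$\sum_{k\ge2}\|T_k\|^2=\mathbb E\frac{\chi\chi'\langle X,X'\rangle\langle y,y'\rangle^4}{(1+a)(1+a')-(X^\top B^{-1}X')^2}\le\mathbb E\big[\chi'\,|\langle X,X'\rangle|\,|X^\top B^{-1}X'|^3\big].$$
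Here we used that the denominator is at least $1$ and that $|\langle y,y'\rangle|\le\min(1,|X^\top B^{-1}X'|)$.

For a fixed vector $z$, (15) with $H=zz^\top$ gives $\mathbb E\langle X,z\rangle^4\le|z|^4+8\Gamma|z|^2z^\top\rho z$. So for any matrix $A$ with $\|A\|\le1$,
$$\mathbb E[\chi'\langle X,AX'\rangle^4]\le p^2+\Gamma+16\Gamma n .$$
Apply this with $A=I$ and with $A=\kappa nB^{-1}$. Hölder's inequality gives
$$\sum_{k\ge2}\|T_k\|^2\le C(p^2+\Gamma n)/n^3.$$
This proves the bound on $\eta$. If $\Gamma=o(n\sqrt p)$, both conditions of Theorem 1(a) hold, so the test is calibrated.

### Sharpness

Let $\xi$ be a uniform sign, let $g\sim N(0,I_{p-1})$ be independent of it, and let $0<t\le1/2$ with $tp\to\infty$. Put
$$X=\big(\xi,\ \sqrt{1+t\xi}\;g\big).$$
This law is centered, satisfies $\mathbb EXX^\top=I$, and is uniformly subgaussian, so (U) holds. Given $\xi$, a unit marginal has law $N(e_1\xi,(1+t\xi)(1-e_1^2))$. Its density is uniformly bounded near zero, so Lemma 9(1) gives (A). Conditioning on $\xi$ also gives
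$$\Gamma\le C(t^2p^2+p).$$

With probability at least $1/3$ we have $B\ge\kappa nI$ and $\operatorname{tr}B\le2np$. In that case $p/(2n)\le\operatorname{tr}B^{-1}\le p/(\kappa n)$. Fix such a $B$. Let $G$ be the lower right $(p-1)\times(p-1)$ block of $B^{-1}$, and let $q=g^\top Gg$. Then
$$\mathbb E_X|a-(1+t\xi)q|\le C/n,\qquad \mathbb E_Xq\asymp p/n,\qquad \operatorname{Var}q\le Cp/n^2 .$$
With $\chi=1$, the first coordinate of $T_0$ is therefore
$$\mathbb E_X\frac\xi{1+a}=-\mathbb E_X\frac{tq}{(1+q)^2-t^2q^2}+O(1/n)\le-c\,\frac{tp}n .$$
By (5) and Lemma 7, $\eta\ge ct^2p^2/n$.

If $p\ge n^{2/3}$, take $t=\frac12n^{1/2}p^{-3/4}$. Then $\Gamma=O(n\sqrt p)$ and $\eta\asymp\sqrt p$. The leverage bound gives $\hat\nu=pN/n+o_P(p)$. By Theorem 1(c), $Q$ is asymptotically normal with the Gaussian variance and a positive shift of order $\sqrt p$. So the lower limit of the size exceeds $\alpha$.

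If $p/n^{2/3}\to\infty$, take $t=1/2$. Then $\eta/\sqrt p\to\infty$, while the critical value for $Q$ is $p+O(\sqrt p)$. By Theorem 1(c), the size tends to $1$. ∎

## 7. Proof of Corollary 3

**Case 1.** The unit marginals of an isotropic log-concave vector have densities bounded by a universal constant, so Lemma 9(1) gives (A). By Klartag's bound [Kl], such a vector satisfies
$$\operatorname{Var}f(X)\le C\log(2p)\,\mathbb E|\nabla f(X)|^2.$$
Hence $\Gamma\le Cp\log(2p)=o(n\sqrt p)$, and Theorem 2 applies.

**Case 2.** The Paley–Zygmund inequality and Lemma 9(2) give (A). Also $\Gamma\le\mathbb E|X|^4\le Cp^2=o(n\sqrt p)$, so Theorem 2 applies. The example in Section 6, with $p=\lceil n^{2/3}\rceil$, shows that the range is optimal.

**Case 3.** Lemma 9(3) gives (A). We check the two conditions of Theorem 1(a).

For $\|H\|\le1$, truncate the diagonal terms of $Y_H$ at $|\xi|\le K$. This gives $Y_H=Y'+Y''$ with
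$$\mathbb EY'^2\le C_Kp,\qquad \mathbb E|Y''|\le2p\,\mathbb E[\xi^2;|\xi|>K].$$
Since $\min(n,Y_H^2/n)\le2Y'^2/n+2|Y''|$, the leverage condition follows from (14).

For the bias, let $\psi(x)=\mathbb P(\xi>x)-\mathbb P(\xi<-x)$. For odd $f\in C^1$ with $|f'(x)|\le C(1+|x|)$, we have $\mathbb Ef(\xi)=\int_0^\infty f'\psi$. Apply this to $x(\cos tx-1)$ and to $(\sin tx-tx)/t$. Both derivatives are bounded by $C\min(t^2x^2,|tx|)$. Using $\mathbb E\xi=0$, the tail hypothesis and dominated convergence, we get
$$|\mathbb E[\xi\cos t\xi]|\le\epsilon(t)|t|^{3/2},\qquad |\mathbb E\sin t\xi|\le\epsilon(t)|t|^{5/2},$$
where $\epsilon$ is bounded and $\epsilon(t)\to0$ as $t\to0$. Also $|\mathbb E[\xi\sin t\xi]|\le|t|$.

Let $\omega\sim N(0,I_2)$ and $\mathbf t=\omega_1u+\omega_2v$. Then $w_\theta(x)=\mathbb E_\omega e^{i\langle\mathbf t,x\rangle}$. By independence of the coordinates,
$$m_j(\theta)=\mathbb E_\omega\operatorname{Re}\Big[\mathbb E(\xi e^{it_j\xi})\prod_{k\ne j}\mathbb Ee^{it_k\xi}\Big].$$
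The imaginary part of the product over $k$ is at most $\sum_k|\mathbb E\sin t_k\xi|$ in absolute value. Hence
$$|m_j(\theta)|\le\mathbb E_\omega\Big[\epsilon(t_j)|t_j|^{3/2}+|t_j|\sum_k\epsilon(t_k)|t_k|^{5/2}\Big].$$
Given $\omega$ and $B\ge\kappa nI$, each $t_j$ is centered Gaussian with variance at most $|\omega|^2/(\kappa n)$. Hölder's inequality gives
$$\mathbb EM^2=o(pn^{-1/2})+o(p^3n^{-5/2})=o(\sqrt p).$$
By Lemma 7, $\eta=o(\sqrt p)$. ∎
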